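\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Blow-analytic invariance of hyperbolicity\\ and of normal crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

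\begin{abstract}
S. Koike and A. Parusi\'nski showed that a real analytic function germ in two variables which is blow-analytically equivalent to a normal crossing function is itself normal crossing, with the same exponents. They asked whether this remains true in any number of variables.

We answer this question positively, as a consequence of a theorem on hyperbolic germs, i.e. germs whose Weierstrass polynomial in some direction transverse to the tangent cone has only real roots. We prove that hyperbolicity is a blow-analytic invariant, and that a hyperbolic germ has a canonical analytic factorization which every blow-analytic equivalence respects. The proof characterizes a signed count of the roots in terms of paths, multiplicities and arcs.

It also follows that a germ which is blow-analytically equivalent to a product of real linear forms is a product of nonsingular germs, whose tangent hyperplanes have the same oriented matroid as these forms.
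\end{abstract}

\tableofcontents

\section{Introduction}
The blow-analytic equivalence was proposed by T.-C. Kuo \cite{Kuo85} as a real counterpart of the topological equivalence of holomorphic function germs. Its classical invariants come from the behavior of a germ along real analytic arcs. T. Fukui \cite{Fuk97} considered the set of orders along arcs, whose least element is the multiplicity. S. Koike and A. Parusi\'nski \cite{KP03} then constructed zeta functions, which were refined in the Nash setting by G. Fichou \cite{Fic05} and J.-B. Campesato \cite{Cam17}.

In two variables, Koike and Parusi\'nski \cite{KP10} obtained a complete classification. It rests on the fact that a real modification of a surface is a composition of point blowings-up. Along the way, they proved that a germ which is blow-analytically equivalent to a normal crossing function\footnote{i.e. a function of the form $\pm x_1^{a_1}\cdots x_k^{a_k}$ in some real analytic coordinates.} is normal crossing with the same exponents. At the end of the introduction of \cite{KP10}, they asked whether this holds in every dimension.

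The question requires one to produce analytic factors of a germ, and here the analogy with the complex case breaks down. A topological equivalence of holomorphic germs matches their irreducible factors. In contrast, the reducible germ $z^2-(x^2+y^2)^2$ is blow-analytically equivalent to the irreducible germ $z^2-x^4-y^4$, see Example \ref{eg:merge}. Looking at the zero sets alone does not help either, since a blow-analytic homeomorphism may send a line to a cusp \cite{KK98}.

In this paper we settle the question by working in the larger class of hyperbolic germs. This class is familiar from the theory of partial differential equations \cite{Gar59}, \cite[\S8.7]{Hor}. It contains the products of nonsingular germs, and the germs $\det(z\,\mathrm{Id}-A(x))$ where $A$ is an analytic family of real symmetric matrices.

Our main theorem makes two assertions. The first one is that hyperbolicity is a blow-analytic invariant. The second one concerns factors. We group the irreducible factors of a hyperbolic germ into \emph{blocks}, according to the way their tangent cones separate its directions of hyperbolicity. Then a blow-analytic equivalence matches the blocks of the two germs, together with their multiplicities at every point. The blocks of $x_1^{a_1}\cdots x_k^{a_k}$ are the $x_i^{a_i}$, and the answer to the question follows. The same argument applies to all real hyperplane arrangements.

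For the proof, we attach to a direction of hyperbolicity $v$ the function which counts the zeros lying behind a point, on the line of direction $v$ through it, minus those lying ahead of it. This function is determined by its values along one arc and by a bound on its variation along paths, so that it is transported by the equivalence. Two directions give two such functions. Using the Schwarz reflection principle, we show that their half-sum and half-difference are the counting functions of two analytic factors.

Both steps have antecedents for polynomials. Describing hyperbolicity by the number of sheets that a path has to cross is in the spirit of the description of smooth hyperbolic hypersurfaces as maximal nests, see Helton--Vinnikov \cite{HV07}. The factorization step is a local analytic version of a theorem of M. Kummer \cite{Kum19}, according to which an irreducible hyperbolic polynomial has only one pair of hyperbolicity cones.

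The argument uses neither subanalyticity nor any condition on the Jacobian. It only needs a homeomorphism which, together with its inverse, sends analytic arcs to analytic arcs. Hence the results also hold for the blow-Nash and arc-analytic equivalences of \cite{Fic05,Cam17}. We do not address the other questions of \cite{KP10}, which concern metric properties.

\section{Recollection}
\begin{notation}
All the function germs below are nonzero elements of the factorial ring $\R\{x_1,\ldots,x_n\}$. For such a germ $f$, we denote by $Z(f)$ its real zero set and by $m_x(f)$ its multiplicity at a point $x$ near the origin. Thus $m_x(f)=0$ outside $Z(f)$. We write $m(f)=m_0(f)$, and $\ini(f)$ for the homogeneous part of degree $m(f)$ of $f$.

A vector $v\in\R^n$ is \emph{non-characteristic} for $f$ if $\ini(f)(v)\neq0$. By an \emph{arc} we mean a real analytic arc.
\end{notation}

\subsection{The blow-analytic equivalence}
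\begin{defn}[\cite{Kuo85}]
A homeomorphism germ $h:(\R^n,0)\rightarrow(\R^n,0)$ is \emph{blow-analytic} if there are real modifications\footnote{For instance, compositions of blowings-up along nonsingular centers. See \cite[Definition 2.1]{KP10} for the general notion.} $\mu:M\rightarrow\R^n$ and $\mu':M'\rightarrow\R^n$, defined over neighborhoods of the origin, and an analytic isomorphism $\Phi:M\rightarrow M'$ such that $h\circ\mu=\mu'\circ\Phi$. Two germs $f$ and $g$ are \emph{blow-analytically equivalent} if $f=g\circ h$ for such an $h$.
\end{defn}

Following K. Kurdyka \cite{Kur88}, a map is called \emph{arc-analytic} if its composition with every arc is analytic. The next consequence of the arc lifting property is all that we need about blow-analytic homeomorphisms.

\begin{thm}[{\cite[Theorem 2.3(c) and Corollary 2.5]{KP10}}]\label{thm:arcs}
A blow-analytic homeomorphism and its inverse are arc-analytic in a neighborhood of the origin.
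\end{thm}

We may therefore work with the following coarser relation.

\begin{defn}
Two germs $f,g:(\R^n,0)\rightarrow(\R,0)$ are \emph{weakly arc equivalent} via a homeomorphism germ $h:(\R^n,0)\rightarrow(\R^n,0)$ if, near the origin,
\begin{enumerate}[label=(\roman*),nosep]
\item $h$ and $h^{-1}$ are arc-analytic,
\item $C^{-1}|f|\le|g\circ h|\le C|f|$ for some constant $C>0$.
\end{enumerate}
\end{defn}

\subsection{Hyperbolic germs}
Let $v$ be non-characteristic for $f$ and set $m=m(f)$. The Weierstrass preparation theorem gives
\begin{equation}\label{eq:W}
f(x+tv)=e(x,t)\,P_{f,v}(x,t),\qquad x\in\C^n,\ t\in\C,
\end{equation}
where $e$ is a unit and $P_{f,v}\in\R\{x\}[t]$ is monic of degree $m$ with $P_{f,v}(0,t)=t^m$. For every small $\delta>0$, and for $x$ small enough depending on $\delta$, all the roots of $P_{f,v}(x,\cdot)$ lie in $\{|t|<\delta\}$. They are then the zeros of $t\mapsto f(x+tv)$ in $\{|t|\le\delta\}$, with the same multiplicities.

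\begin{defn}[{cf. \cite[\S8.7]{Hor}}]
A non-characteristic vector $v$ is a \emph{direction of hyperbolicity} of $f$ if $P_{f,v}(x,\cdot)$ has only real roots for all $x\in\R^n$ near the origin. We denote by $H(f)$ the set of these vectors, and we say that $f$ is \emph{hyperbolic}\footnote{The term used in \cite{Hor} is microhyperbolic.} if $H(f)\neq\varnothing$.
\end{defn}

\begin{notation}
For $v\in H(f)$ and $x\in\R^n\setminus Z(f)$ near the origin, we set
$$S_{f,v}(x)=\#\{\text{negative roots of }P_{f,v}(x,\cdot)\}-\#\{\text{positive roots of }P_{f,v}(x,\cdot)\},$$
the roots being counted with multiplicity. For a unit, this function is zero. Equalities between such functions are meant near the origin, where both sides are defined.
\end{notation}

\begin{rem}\label{rem:S}
The following properties are immediate from \eqref{eq:W} and the continuity of the roots.
\begin{enumerate}[label=(\roman*),nosep]
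\item $S_{f,v}$ is locally constant, and $S_{f,v}(\tau v)=m(f)\sgn\tau$ for small $\tau\neq0$.
\item $H(f)=-H(f)$ and $S_{f,-v}=-S_{f,v}$.
\item $H(f_1f_2)=H(f_1)\cap H(f_2)$ and $S_{f_1f_2,v}=S_{f_1,v}+S_{f_2,v}$.
\item If $m(f)=1$, every non-characteristic $v$ is in $H(f)$, and $S_{f,v}=\sgn\big(\ini(f)(v)\,f\big)$.
\end{enumerate}
\end{rem}

\section{Statement of the main theorem}
\begin{defn}
Let $f:(\R^n,0)\rightarrow(\R,0)$ be hyperbolic. A factor $p$ of $f$ \emph{separates} two vectors $v,w\in H(f)$ if $\ini(p)$ vanishes somewhere on the segment $[v,w]$. Two irreducible factors of $f$ are \emph{coupled} if they separate the same pairs of vectors of $H(f)$.

A \emph{block} of $f$ is the product of all the irreducible factors in one class for this equivalence relation, each taken with its exponent in $f$. The blocks are well defined up to units, and $f$ is their product up to a unit.
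\end{defn}

\begin{thm}[Main theorem]\label{thm:Main}
Let $f,g:(\R^n,0)\rightarrow(\R,0)$ be nonzero real analytic germs which are blow-analytically equivalent, or just weakly arc equivalent, via $h$.
\begin{enumerate}[label=(\arabic*),nosep]
\item The germ $f$ is hyperbolic if and only if $g$ is hyperbolic. More precisely, for every arc $\gamma:(\R,0)\rightarrow(\R^n,0)$,
$$\gamma'(0)\in H(f)\iff(h\circ\gamma)'(0)\in H(g).$$
\item If they are hyperbolic, then they have the same number of blocks. The blocks $F_1,\ldots,F_r$ of $f$ and $G_1,\ldots,G_r$ of $g$ may be numbered so that
$$m_x(F_i)=m_{h(x)}(G_i)$$
for all $i$ and all $x$ near the origin.
\end{enumerate}
\end{thm}

Given linear forms $\ell_1,\ldots,\ell_k$ on $\R^n$, a \emph{tope} is a vector $(\sgn\ell_1(v),\ldots,\sgn\ell_k(v))$ with no zero entry. The set of topes is one of the standard ways to encode the oriented matroid of these forms \cite{OM}.

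\begin{cor}\label{cor:arr}
Let $f=u\,f_1^{a_1}\cdots f_k^{a_k}$, where $u$ is a unit, $k\ge1$, $a_i\ge1$, and the $f_i$ have multiplicity one and pairwise non-proportional linear parts. Let $g$ be any real analytic germ which is weakly arc equivalent to $f$ via $h$. Then $$g=\tilde u\,g_1^{a_1}\cdots g_k^{a_k},$$ where $\tilde u$ is a unit and the $g_i$ are analytic germs of multiplicity one such that
\begin{enumerate}[label=(\roman*),nosep]
\item $\sgn(g_i\circ h)=\sgn f_i$ for all $i$,
\item the linear parts of $(f_1,\ldots,f_k)$ and of $(g_1,\ldots,g_k)$ have the same topes.
\end{enumerate}
\end{cor}

The next statement answers the question of Koike and Parusi\'nski. The case $n=2$ is due to them \cite{KP10}.

\begin{cor}\label{cor:nc}
Let $f=\pm x_1^{a_1}\cdots x_k^{a_k}$ with $1\le k\le n$ and $a_i\ge1$. For a real analytic germ $g:(\R^n,0)\rightarrow(\R,0)$, the following conditions are equivalent:
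\begin{enumerate}[label=(\arabic*),nosep]
\item $f=g\circ h$ for an analytic diffeomorphism germ $h$,
\item $f$ and $g$ are blow-analytically equivalent,
\item $f=g\circ h$ for a homeomorphism germ $h$ such that $h$ and $h^{-1}$ are arc-analytic.
\end{enumerate}
\end{cor}

We give three examples showing the role of the assumptions.

\begin{eg}\label{eg:merge}
Blocks cannot be replaced by irreducible factors in Theorem \ref{thm:Main}, and the tangent hyperplanes have to be distinct in Corollary \ref{cor:arr}. Consider
$$f=(z-x^2-y^2)(z+x^2+y^2),\qquad g=z^2-x^4-y^4,\qquad\lambda=\left(\frac{(x^2+y^2)^2}{x^4+y^4}\right)^{1/4}.$$
The homeomorphism $h(x,y,z)=(\lambda x,\lambda y,z)$ lifts to an analytic automorphism of the blowing-up of the $z$-axis, and $f=g\circ h$. The two factors of $f$ are coupled, whereas $g$ is irreducible since $x^4+y^4$ is not a square.
\end{eg}

\begin{eg}
Corollary \ref{cor:nc} does not extend to normal crossings with complex conjugate branches. The germs $f=z(x^2+y^2)$ and $g=f+x^4$ satisfy $f=g\circ h$ for the blow-analytic homeomorphism $h(x,y,z)=\big(x,y,z-x^4/(x^2+y^2)\big)$. But $g$ has no nonsingular branch tangent to $\{z=0\}$, even over $\C$, because $x^4/(x^2+y^2)$ is not analytic.
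\end{eg}

\begin{eg}
The assumption on $h^{-1}$ is needed. The polynomial homeomorphism $h(x,y,z)=(x,y,x+y+z^3)$ pulls $xyz$ back to $xy(x+y+z^3)$, and the multiplicities of these two functions agree at corresponding points. However the second one is not normal crossing.
\end{eg}

\section{Proof of the main theorem}
\subsection{What the orders along arcs give}
The invariance of the multiplicity is known, see \cite{Fuk97} and also \cite{Pau02}. We recall the argument in the form that we need.

\begin{lemma}\label{lem:mult}
Let $f$ and $g$ be weakly arc equivalent via $h$.
\begin{enumerate}[label=(\roman*),nosep]
\item For all $x$ near the origin, $m_x(f)=m_{h(x)}(g)$.
\item If $\gamma$ is an arc with $\gamma(0)=0$, then $\gamma'(0)$ is non-characteristic for $f$ if and only if $(h\circ\gamma)'(0)$ is non-characteristic for $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\gamma\mapsto h\circ\gamma$ is a bijection from the arc germs at $x$ to the arc germs at $h(x)$, and $\ord(f\circ\gamma)=\ord(g\circ h\circ\gamma)$. The multiplicity at a point is the least order along an arc at this point, whence (i). For an arc at the origin we have
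\begin{equation}\label{eq:arc}
f(\gamma(\tau))=\ini(f)(\gamma'(0))\,\tau^{m(f)}+O(\tau^{m(f)+1}).
\end{equation}
So $\gamma'(0)$ is non-characteristic exactly when $\gamma$ achieves the least order, whence (ii).
\end{proof}

\subsection{Core of the argument}
In this subsection we use three facts about a single germ: Lemma \ref{lem:jump}, Lemma \ref{lem:char} and Corollary \ref{cor:sign}. They are proved independently in Section \ref{sub:hyp}. The first two involve the following notion.

\begin{defn}
Let $W$ be an open neighborhood of the origin on which $f$ is defined. The \emph{cost} of a continuous path $\alpha:[0,1]\rightarrow W$ is
$$c_f(\alpha)=\sum_{\tau\in[0,1]}m_{\alpha(\tau)}(f)\in\mathbb N\cup\{\infty\}.$$
A function $\Sigma:W\setminus Z(f)\rightarrow\mathbb Z$ is \emph{admissible} for $f$ if
$$|\Sigma(\alpha(1))-\Sigma(\alpha(0))|\le2\,c_f(\alpha)$$
for every path $\alpha$ in $W$ with endpoints outside $Z(f)$. Such a function is constant along any path which avoids $Z(f)$.
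\end{defn}

Lemmas \ref{lem:jump} and \ref{lem:char} say that a non-characteristic vector $v$ is in $H(f)$ if and only if some admissible function takes the value $m(f)\sgn\tau$ at $\tau v$ for small $\tau\neq0$, and that this function is then $S_{f,v}$.

We now fix $f$, $g$ and $h$ as in Theorem \ref{thm:Main}. We say that a pair of germs $(F,G)$ is \emph{matched} if $m_x(F)=m_{h(x)}(G)$ for all $x$ near the origin. By Lemma \ref{lem:mult}, the pair $(f,g)$ is matched.

\begin{lemma}\label{lem:transfer}
Let $(F,G)$ be a matched pair and let $\gamma$ be an arc at the origin. Assume that $v=\gamma'(0)$ is in $H(F)$ and that $\tilde v=(h\circ\gamma)'(0)$ is non-characteristic for $G$. Then $\tilde v\in H(G)$ and $$S_{G,\tilde v}\circ h=S_{F,v}.$$
\end{lemma}
\begin{proof}
Set $m=m(F)=m(G)$. By Lemma \ref{lem:jump}, $S_{F,v}$ is admissible for $F$. Since the pair is matched, $h$ maps $Z(F)$ onto $Z(G)$ and $c_G(h\circ\alpha)=c_F(\alpha)$ for every path $\alpha$ near the origin. Hence $\Sigma=S_{F,v}\circ h^{-1}$ is admissible for $G$.

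The points of the segment $[\gamma(\tau),\tau v]$ are of the form $\tau v+O(\tau^2)$. Thus $F$ is equal to $\ini(F)(v)\tau^m+O(\tau^{m+1})$ uniformly on this segment, which therefore avoids $Z(F)$ for small $\tau\neq0$. In the same way, $[h(\gamma(\tau)),\tau\tilde v]$ avoids $Z(G)$. It follows that
$$\Sigma(\tau\tilde v)=\Sigma(h(\gamma(\tau)))=S_{F,v}(\gamma(\tau))=S_{F,v}(\tau v)=m\sgn\tau.$$
By Lemma \ref{lem:char}, $\tilde v\in H(G)$ and $\Sigma=S_{G,\tilde v}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}(1)]
If $\gamma'(0)\in H(f)$, then $(h\circ\gamma)'(0)$ is non-characteristic for $g$ by Lemma \ref{lem:mult}, and it is in $H(g)$ by Lemma \ref{lem:transfer}. For the converse, exchange $f$ and $g$, and use $h^{-1}$ and the arc $h\circ\gamma$.
\end{proof}

Assume now that $f$ and $g$ are hyperbolic. Let $\mathcal A$ be the set of arcs at the origin whose derivative at $0$ is in $H(f)$. To a pair $(\gamma,\eta)\in\mathcal A^2$ we associate the vectors
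$$v=\gamma'(0),\qquad w=\eta'(0),\qquad\tilde v=(h\circ\gamma)'(0),\qquad\tilde w=(h\circ\eta)'(0).$$
When $(\gamma,\eta)$ runs through $\mathcal A^2$, the pair $(v,w)$ runs through $H(f)^2$. Since $h$ induces a bijection on arcs, Theorem \ref{thm:Main}(1) shows that $(\tilde v,\tilde w)$ runs through $H(g)^2$.

\begin{lemma}\label{lem:split}
Let $(F,G)$ be a matched pair such that $F$ divides $f$ and $G$ divides $g$, and let $(\gamma,\eta)\in\mathcal A^2$. Write $F=F^+F^-$, where $F^-$ is the product, with their exponents, of the irreducible factors of $F$ which separate $v$ and $w$. Define $G=G^+G^-$ in the same way from $\tilde v$ and $\tilde w$. Then $(F^+,G^+)$ and $(F^-,G^-)$ are matched.
\end{lemma}
\begin{proof}
By Remark \ref{rem:S}(iii), $v$ and $w$ are directions of hyperbolicity of every factor of $f$. Summing the formulae of Corollary \ref{cor:sign} over the irreducible factors of $F$, we get
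$$S_{F,v}=S_{F^+,v}+S_{F^-,v}\qquad\text{and}\qquad S_{F,w}=S_{F^+,v}-S_{F^-,v}.$$
The same holds for $G$. Hence
$$2S_{F^\pm,v}=S_{F,v}\pm S_{F,w}\qquad\text{and}\qquad2S_{G^\pm,\tilde v}=S_{G,\tilde v}\pm S_{G,\tilde w}.$$
We apply Lemma \ref{lem:transfer} to $(F,G)$, once with $\gamma$ and once with $\eta$. This gives
\begin{equation}\label{eq:half}
S_{G^\pm,\tilde v}\circ h=S_{F^\pm,v}\qquad\text{outside }Z(F).
\end{equation}
By Lemma \ref{lem:jump}(ii), $2m_x(F^\pm)$ is the difference between the largest and the least value of $S_{F^\pm,v}$ on a small open neighborhood of $x$. This function is locally constant, so removing the nowhere dense set $Z(F)$ does not change its set of values on this neighborhood. Likewise $2m_{h(x)}(G^\pm)$ is computed from the values of $S_{G^\pm,\tilde v}$ near $h(x)$ outside $Z(G)=h(Z(F))$. So \eqref{eq:half} implies that $m_x(F^\pm)=m_{h(x)}(G^\pm)$.
\end{proof}

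\begin{proof}[Proof of Theorem \ref{thm:Main}(2)]
Consider the factorizations $f=A_1\cdots A_s$ and $g=B_1\cdots B_s$ into non-units such that every pair $(A_j,B_j)$ is matched. There is one with $s=1$, and always $s\le m(f)$. We choose one with $s$ maximal.

Let $(\gamma,\eta)\in\mathcal A^2$ and apply Lemma \ref{lem:split} to $(A_j,B_j)$. In a matched pair, one germ is a unit if and only if the other one is. By maximality of $s$, exactly one of the pairs $(A_j^+,B_j^+)$ and $(A_j^-,B_j^-)$ consists of units. Hence one of the following holds:
\begin{itemize}[nosep]
\item every irreducible factor of $A_j$ separates $v$ and $w$, and every irreducible factor of $B_j$ separates $\tilde v$ and $\tilde w$;
\item no irreducible factor of $A_j$ separates $v$ and $w$, and no irreducible factor of $B_j$ separates $\tilde v$ and $\tilde w$.
\end{itemize}
Now let $(\gamma,\eta)$ vary. We obtain that the irreducible factors of $A_j$ are all coupled, and so are those of $B_j$. Moreover, the irreducible factors of $A_i$ are coupled with those of $A_j$ if and only if the irreducible factors of $B_i$ are coupled with those of $B_j$.

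Therefore there is a partition of $\{1,\ldots,s\}$ such that the blocks of $f$ are the $\prod_{j\in J}A_j$ and the blocks of $g$ are the $\prod_{j\in J}B_j$, where $J$ runs through its parts. A product of matched pairs is matched, which ends the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:arr}]
Let $\ell_i=\ini(f_i)$. By Remark \ref{rem:S}, $H(f)$ is the complement of the hyperplanes $\ker\ell_i$. For each $i$, choose a point of $\ker\ell_i$ which lies on no other of these hyperplanes. Two vectors close to this point and on opposite sides of $\ker\ell_i$ are separated by $f_i$ and by no other $f_j$. So the blocks of $f$ are the $F_i=f_i^{a_i}$. Let $G_1,\ldots,G_k$ be the corresponding blocks of $g$ given by Theorem \ref{thm:Main}. Then $G_i$ has multiplicity $a_i$ at every point of $Z(G_i)$ near the origin.

Fix $\gamma\in\mathcal A$, with associated vectors $v$ and $\tilde v$. For $y\in\R^n$ small, the polynomial $P_{G_i,\tilde v}(y,\cdot)$ has degree $a_i$, and it has a real root $t_0$ since $\tilde v\in H(G_i)$. The multiplicity of this root is at least $m_{y+t_0\tilde v}(G_i)=a_i$. Hence
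$$P_{G_i,\tilde v}(y,t)=(t+g_i(y))^{a_i},$$
where $g_i$ is analytic because $a_ig_i$ is the coefficient of $t^{a_i-1}$. Setting $t=0$ in \eqref{eq:W}, we see that $G_i$ is a unit times $g_i^{a_i}$. In particular $m(g_i)=1$, and $g$ has the required form.

By Lemma \ref{lem:transfer} applied to $(F_i,G_i)$, and by Remark \ref{rem:S}(iii) and (iv),
$$\sgn\big(\ini(g_i)(\tilde v)\;g_i\circ h\big)=\sgn\big(\ell_i(v)\,f_i\big)$$
outside $Z(f_i)$, and both sides vanish on $Z(f_i)$. We get (i) after replacing $g_i$ by $-g_i$ if necessary.

Finally, let $\eta\in\mathcal A$ be arbitrary, with associated vectors $w$ and $\tilde w$. By \eqref{eq:arc} and (i), for small $\tau>0$,
$$\sgn\ell_i(w)=\sgn f_i(\eta(\tau))=\sgn g_i(h(\eta(\tau)))=\sgn\ini(g_i)(\tilde w).$$
The vectors $w$ and $\tilde w$ run through $H(f)$ and $H(g)$, which are the complements of the two arrangements of tangent hyperplanes. This proves (ii).
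\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nc}]
The implication (1)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(3) is Theorem \ref{thm:arcs}.

Assume (3). By Corollary \ref{cor:arr}, $g=\tilde u\,g_1^{a_1}\cdots g_k^{a_k}$ and every element of $\{\pm1\}^k$ is a tope of the linear forms $\ini(g_i)$. A nontrivial relation $\sum c_i\ini(g_i)=0$ would exclude the sign vectors $(\sigma_i)$ such that $\sigma_ic_i\ge0$ for all $i$. So these forms are linearly independent, and $|\tilde u|^{1/a_1}g_1,g_2,\ldots,g_k$ are the first members of a system of analytic coordinates $y$. In these coordinates $g=\pm y_1^{a_1}\cdots y_k^{a_k}$.

If some $a_i$ is odd, we may choose the sign by changing $y_i$ into $-y_i$. Otherwise neither $f$ nor $g$ changes sign, and their signs agree since $f=g\circ h$. In both cases we obtain (1).
\end{proof}

\subsection{Some properties of hyperbolic germs}\label{sub:hyp}
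In this subsection $f$ denotes an arbitrary nonzero germ. The first item of the next lemma is classical, cf. \cite[\S8.7]{Hor}.

\begin{lemma}\label{lem:jump}
Let $v\in H(f)$. There is a neighborhood $W$ of the origin in $\R^n$ with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item For $x\in W$, the order of $P_{f,v}(x,\cdot)$ at $t=0$ is equal to $m_x(f)$.
\item For $x\in W$ and every small enough open neighborhood $\Omega$ of $x$,
$$\max_{\Omega\setminus Z(f)}S_{f,v}-\min_{\Omega\setminus Z(f)}S_{f,v}=2m_x(f).$$
\item $S_{f,v}$ is admissible for $f$ on $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $P=P_{f,v}$. We take for $W$ an open set on which \eqref{eq:W} and the description of the roots following it are valid, and on which all these roots are real. Fix $x\in W$ and let $k$ be the order of $P(x,\cdot)$ at $0$. If $k=0$ then $f(x)\neq0$ and (i), (ii) are clear, so we assume that $k\ge1$.

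(i) The restriction of $f$ to the line $x+\R v$ has order $k$ at $x$, so $m_x(f)\le k$. Let $u\in\R^n$. By the preparation theorem at $(s,t)=(0,0)$, the germ $P(x+su,t)$ is a unit times
$$t^k+b_1(s)t^{k-1}+\cdots+b_k(s),\qquad b_j(0)=0.$$
For small real $s$, the roots $t_1,\ldots,t_k$ of this polynomial are real. Hence $\sum t_j^2=b_1^2-2b_2$ (with $b_2=0$ if $k=1$) is a nonnegative analytic function of $s$ which vanishes at $0$. It is therefore $O(s^2)$. So every $t_j$ is $O(s)$, and $b_k(s)=O(s^k)$. This means that $f(x+su)=O(s^k)$. Since $u$ is arbitrary, $m_x(f)\ge k$.

(ii) Let $c$ be the number of negative roots of $P(x,\cdot)$ minus the number of its positive roots. For $y$ close to $x$, exactly $k$ roots of $P(y,\cdot)$ are close to $0$, and the other ones keep their signs. Hence $c-k\le S_{f,v}(y)\le c+k$. For small $\tau\neq0$, the roots of $P(x+\tau v,\cdot)$ are those of $P(x,\cdot)$ translated by $-\tau$. Thus $S_{f,v}(x+\tau v)=c+k\sgn\tau$, and both bounds are attained. We conclude using (i).

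(iii) We only need to consider a path $\alpha$ of finite cost. It meets $Z(f)$ at finitely many times, and $S_{f,v}\circ\alpha$ is constant on each of the complementary intervals. By (ii), its jump at such a time $\tau$ is at most $2m_{\alpha(\tau)}(f)$ in absolute value. It remains to add up these bounds.
\end{proof}

\begin{lemma}\label{lem:char}
Let $v$ be non-characteristic for $f$. Assume that there is an admissible function $\Sigma$ for $f$ such that $\Sigma(\tau v)=m(f)\sgn\tau$ for all small $\tau\neq0$. Then $v\in H(f)$ and $\Sigma=S_{f,v}$ near the origin.
\end{lemma}
\begin{proof}
Set $m=m(f)$, and let $W$ be the neighborhood on which $\Sigma$ is admissible. Fix a small $\delta>0$ such that $[-\delta v,\delta v]\subset W$ and $\Sigma(\pm\delta v)=\pm m$. For $x\in\R^n$ small enough, the segment $[x-\delta v,x+\delta v]$ lies in $W$, the roots of $P_{f,v}(x,\cdot)$ are the zeros of $f(x+tv)$ in $\{|t|\le\delta\}$, and $\Sigma(x\pm\delta v)=\pm m$ because $\Sigma$ is locally constant.

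Assume moreover that $f(x)\neq0$. Let $n_+$ and $n_-$ be the numbers of positive and of negative real roots of $P_{f,v}(x,\cdot)$, counted with multiplicity. The multiplicity of $f$ at a point is at most the order of its restriction to a line through this point. So the segments from $x$ to $x\pm\delta v$ have costs at most $n_\pm$. By admissibility,
$$m-\Sigma(x)\le2n_+\qquad\text{and}\qquad\Sigma(x)+m\le2n_-.$$
Adding these inequalities gives $m\le n_++n_-$. Since the polynomial has degree $m$, all its roots are real and both inequalities are equalities. In particular $\Sigma(x)=n_--n_+$.

As $Z(f)$ is nowhere dense, the roots are also real when $f(x)=0$, by continuity. Hence $v\in H(f)$ and $\Sigma=S_{f,v}$.
\end{proof}

The next proposition is the source of the analytic factors. For homogeneous polynomials, it amounts to the theorem of Kummer \cite{Kum19} quoted in the introduction.

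\begin{prop}\label{prop:irr}
Let $p\in\R\{x_1,\ldots,x_n\}$ be irreducible and let $v,w\in H(p)$. Then the roots of the polynomial $\theta\mapsto\ini(p)(w+\theta v)$ are real, and they are either all positive or all negative.
\end{prop}
\begin{proof}
Set $m=m(p)\ge1$ and
$$q(\theta)=\frac{\ini(p)(w+\theta v)}{\ini(p)(v)},\qquad Q(x,s,t)=P_{p,v}(x+sw,t).$$
Both are monic of degree $m$, in $\theta$ and in $t$ respectively. By \eqref{eq:W}, $Q$ is a unit times $p(x+sw+tv)$.

We first notice that $Q$ is irreducible in $\R\{x,s,t\}$. Indeed, suppose that $p(x+sw+tv)=AB$. Setting $s=t=0$ gives a factorization of $p$, so $A$ or $B$ is nonzero at the origin and is a unit.

Next, there is $r_0>0$ such that the following holds for $x\in\R^n$ and $s\in\C$ with $|x|,|s|<r_0$:
\begin{enumerate}[label=(\alph*),nosep]
\item if $s$ is real, then every root of $Q(x,s,\cdot)$ is real;
\item if $s$ is not real, then no root of $Q(x,s,\cdot)$ is real.
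\end{enumerate}
Property (a) holds because $v\in H(p)$. For (b), let $t$ be a real root. It is as small as we wish if $r_0$ is small. Then $x+tv$ is a small real point and $p((x+tv)+sw)=0$. So $s$ is a root of $P_{p,w}(x+tv,\cdot)$, and it is real because $w\in H(p)$.

The germ $Q(0,s,t)$ has multiplicity $m$, with initial form $\ini(p)(sw+tv)/\ini(p)(v)$. Hence
\begin{equation}\label{eq:limit}
s^{-m}Q(0,s,s\theta)\longrightarrow q(\theta)\qquad\text{as }s\rightarrow0,
\end{equation}
coefficientwise. By (a) the roots of $q$ are real, and they are nonzero since $\ini(p)(w)\neq0$. Let $d_+$ and $d_-$ be the numbers of positive and of negative roots of $q$, counted with multiplicity. We are going to write $Q=Q_+Q_-$ with $Q_\pm\in\R\{x,s\}[t]$ monic of degree $d_\pm$.

\medskip
\noindent\emph{Step 1: a factorization over an annulus.}
By \eqref{eq:limit}, we may choose $0<r<r_0$ such that, for $0<|s|\le r$, the polynomial $Q(0,s,\cdot)$ has $d_+$ roots with $\re(t/s)>0$ and $d_-$ roots with $\re(t/s)<0$. Set
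$$D=\{s\in\C,\ |s|<r\},\qquad N=\{s\in\C,\ r/2<|s|<r\}.$$
Since $\overline N$ is compact, the same count holds for $Q(x,s,\cdot)$ when $s\in N$ and $x$ lies in a small ball $B\subset\C^n$ centered at the origin, of radius less than $r_0$. Let $Q_\pm(x,s,t)$ be the monic polynomial in $t$ whose roots are the roots of $Q(x,s,\cdot)$ with $\pm\re(t/s)>0$. Then $Q=Q_+Q_-$. The two groups of roots never meet, so the power sums of each group are given locally by contour integrals. Thus the coefficients of $Q_\pm$ are holomorphic on $B\times N$.

\medskip
\noindent\emph{Step 2: extension to the disc when $x$ is real.}
Fix $x\in B\cap\R^n$. For $s\in D$ with $\im s>0$, let $R_\pm(s,t)$ be the monic polynomial in $t$ whose roots are the roots of $Q(x,s,\cdot)$ with $\pm\im t>0$. By (b), the degrees of $R_\pm$ are constant and their coefficients are holomorphic on the upper half-disc.

When $s$ tends to a point of $(-r,r)$, the roots of $Q(x,s,\cdot)$ remain bounded, and their imaginary parts tend to $0$ by (a). So the imaginary parts of the coefficients of $R_\pm$ tend to $0$. We now use the Schwarz reflection principle in the following form \cite[Theorem 11.14]{Rud}: a holomorphic function on the upper half-disc whose imaginary part tends to $0$ at every point of the diameter extends holomorphically to the disc, with real values on the diameter. Hence the coefficients of $R_\pm$ extend to $D$.

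If $s=i\sigma$ with $r/2<\sigma<r$, then $\re(t/s)=\im(t)/\sigma$, so that $R_\pm(s,t)=Q_\pm(x,s,t)$. By the identity theorem, this equality holds on the whole of $N$. Therefore the coefficients of $Q_\pm(x,\cdot,t)$ extend holomorphically to $D$, and they are real on $(-r,r)$.

\medskip
\noindent\emph{Step 3: extension in all the variables.}
Expand a coefficient of $Q_\pm$ as a Laurent series $\sum_{j\in\mathbb Z}c_j(x)s^j$ on $B\times N$. The $c_j$ are holomorphic on $B$. By Step 2, for $j<0$ they vanish on $B\cap\R^n$, and hence on $B$. So the coefficients of $Q_\pm$ extend holomorphically to $B\times D$. They are real at the real points by Step 2, and the identity $Q=Q_+Q_-$ persists.

\medskip
Since $Q(0,0,t)=t^m$, we have $Q_\pm(0,0,t)=t^{d_\pm}$. If $d_+$ and $d_-$ were both positive, $Q$ would be a product of two non-units of $\R\{x,s,t\}$, contradicting its irreducibility. Hence $d_+=0$ or $d_-=0$.
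\end{proof}

\begin{cor}\label{cor:sign}
Let $p$ be irreducible and let $v,w\in H(p)$. Then
$$S_{p,w}=\begin{cases}-S_{p,v}&\text{if $p$ separates $v$ and $w$,}\\ \phantom{-}S_{p,v}&\text{otherwise.}\end{cases}$$
\end{cor}
\begin{proof}
Assume first that $\ini(p)$ does not vanish on $[v,w]$. By compactness, the segment $[\tau v,\tau w]$ avoids $Z(p)$ for small $\tau\neq0$. Hence $S_{p,v}(\tau w)=S_{p,v}(\tau v)=m(p)\sgn\tau$. The function $S_{p,v}$ is admissible by Lemma \ref{lem:jump}, so Lemma \ref{lem:char} applied to $w$ gives $S_{p,v}=S_{p,w}$.

Assume now that $p$ separates $v$ and $w$. Then $\theta\mapsto\ini(p)(w+\theta v)$ has a positive root, and by Proposition \ref{prop:irr} all its roots are positive. By homogeneity, $\ini(p)(-w+\theta v)\neq0$ for all $\theta\ge0$, so that $p$ does not separate $v$ and $-w$. The first case and Remark \ref{rem:S}(ii) give $S_{p,v}=S_{p,-w}=-S_{p,w}$.
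\end{proof}

\end{document}
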